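\documentclass{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}[lem]{\bf Theorem}
\newtheorem{cor}[lem]{\bf Corollary}
\newtheorem{rem}[lem]{\sc Remark}
\newenvironment{pf}{\noindent {\sf Proof.}}{$\Box$\par\medskip}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\Bias}{{\rm Bias}}

\begin{document}

\title{Parity, eulerian covers and nowhere-zero $4$-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short counting proof is given of Goodall's formula for the number of
nowhere-zero $4$-flows of a graph in terms of the parity of
$\lfloor\frac{|A|+|B|+|C|}{3}\rfloor$, where $A,B,C$ are random subgraphs
whose symmetric differences are eulerian. Triples that agree on some edge
cancel in pairs, and each nowhere-zero flow receives the same non-zero
contribution from those that remain. The proof needs no roots of unity,
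weight enumerators or duality. With a linear recurrence in place of the
cancellation, the argument also yields Goodall's general evaluation of the
Tutte polynomial at points $(a,b)$ with $(a-1)(b-1)\in\{2,4\}$.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite graph, which may have loops and multiple
edges. Choose $A,B,C\subseteq E$ independently and uniformly at random, and
consider (i) the event $\Delta$ that $A\sd B$, $B\sd C$ and $C\sd A$ are all
eulerian and (ii) the event $\Sigma$ that
$\lfloor\frac{|A|+|B|+|C|}{3}\rfloor$ is even. The main theorem of
Goodall~\cite[Theorem 2.20]{G08} is that conditioning on $\Delta$ multiplies
$\mathbb{P}(\Sigma)-\frac12$ by
$$3^{-|E|}4^{r(G)}F(G;4),$$
where $r(G)$ is the rank of $G$ and $F(G;4)$ its number of nowhere-zero
$4$-flows. The probabilistic form of the statement follows Matiyasevich's
work on the Four Colour Theorem~\cite{M04}. Goodall remarks that the
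connection with flows is opaque. The purpose of this article is to give a
direct proof that accounts for it.

The proof in~\cite{G08} starts from an identity, quoted from~\cite{G07} and
known in coding theory~\cite{E98}, \cite{Mi05}, for the sum of the cubes of
the coset weight enumerators of the cycle space. This is evaluated at roots
of unity, the values are identified with Fourier coefficients of a
conditional distribution, and Plancherel's formula recovers the probability
of $\Sigma$.

The closest later work is that of Kung~\cite{K12}, continuing~\cite{K08},
who obtains identities of this type for matrices and for flows in other
abelian groups. He groups tuples of functions according to their
differences, weights them by roots of unity, and factorises the resulting
sum over the edges.\footnote{This account of Kung's method is from memory,
and is therefore given without theorem numbers.} Our first step is also to
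group by differences, and no novelty is claimed for it. To reach Goodall's
theorem by factorisation one must further expand
$(-1)^{\lfloor\ell/3\rfloor}$ in three characters of $\mathbb{Z}_6$,
evaluate the sum for each, and recombine. Here the sign is left as it is. It
changes when $\ell$ changes by $3$, so that the standard device of a
sign-reversing involution removes every flow that has a zero. What is left
is a common factor, which cancels from the ratio.

Section~\ref{main} contains the whole proof. In section~\ref{tutte} we show
that the same argument gives the general theorem
\cite[Theorem 2.11]{G08} from which Goodall deduces his result, and with it
his evaluations for the moduli $3$ and $4$. The separate results of
\cite[\S\S 3--5]{G08} are not considered.

\subsection{Notation and definitions}

Write $m=|E|$. A subset $D\subseteq E$ is identified with the spanning
subgraph $(V,D)$, and is {\em eulerian} when every vertex has even degree in
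it. Its rank $r(D)$ is $|V|$ minus its number of components. We put
$r(G)=r(E)$ and $n(G)=m-r(G)$. An ordered pair $(X,Y)$ of subsets of $E$ is
a {\em cover} if $X\cup Y=E$, and is {\em eulerian} if both $X$ and $Y$ are.

Orient $G$ and let $Q$ be an abelian group of order $q$. A {\em $Q$-flow} is
a map $E\rightarrow Q$ with inflow equal to outflow at each vertex. There
are $q^{|D|-r(D)}$ flows supported within $D$, since the values off a
maximal forest of $D$ are arbitrary and determine the rest. By
inclusion-exclusion, the number $F(G;q)$ of nowhere-zero $Q$-flows therefore
depends on $Q$ only through $q$ (Tutte~\cite{T54}). A
$\mathbb{Z}_2\times\mathbb{Z}_2$-flow is the same thing as an eulerian pair.
Thus there are $4^{n(G)}$ eulerian pairs, and $F(G;4)$ of them are covers.

Random subsets of $E$ are always independent and uniform. As in~\cite{G08},
the {\em bias} of an event is its probability minus that of its complement:
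$$\Bias(\Sigma)=2\mathbb{P}(\Sigma)-1,\qquad
\Bias(\Sigma\,|\,\Delta)=2\mathbb{P}(\Sigma\,|\,\Delta)-1.$$

\section{Nowhere-zero $4$-flows}\label{main}

Let $s(\ell)=(-1)^{\lfloor\ell/3\rfloor}$, so that $s(\ell+3)=-s(\ell)$, and
define
$$b_m=\sum_{w\in\{1,2\}^m}s(w_1+\cdots+w_m).$$
The following lemma is needed only to justify a division.

\begin{lem}\label{nonzero}
$b_m\neq 0$ for all $m\geq 0$.
\end{lem}
\begin{pf}
We have $b_0=1$, $b_1=2$ and $b_2=-2$. For $m\geq 3$, fix
$w_1,\ldots,w_{m-3}$, with sum $\ell$. The eight choices of the last three
entries contribute
$$s(\ell+3)+3s(\ell+4)+3s(\ell+5)+s(\ell+6)=-3\,[s(\ell+1)+s(\ell+2)].$$
Hence $b_m=-3b_{m-2}$.
\end{pf}

\begin{thm}\label{four} {\rm (Goodall \cite[Theorem 2.20]{G08})}
For random $A,B,C\subseteq E$, let $\Sigma$ be the event that
$|A|+|B|+|C|\equiv 0,1,2\pmod 6$ and $\Delta$ the event that $A\sd B$,
$B\sd C$ and $C\sd A$ are eulerian. Then $\Bias(\Sigma)\neq 0$ and
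$$\frac{\Bias(\Sigma\,|\,\Delta)}{\Bias(\Sigma)}=3^{-|E|}4^{r(G)}F(G;4).$$
\end{thm}
\begin{pf}
Put $N=|A|+|B|+|C|$. The two biases are the averages of $s(N)$ over all
triples and over the triples in $\Delta$.

Fix $X,Y\subseteq E$. There are $2^m$ triples with $A\sd B=X$ and
$B\sd C=Y$, one for each choice of $B$. Changing whether an edge $e$ lies in
$B$ changes its membership of all three sets. If $e\notin X\cup Y$, then $e$
lies in none or all of $A,B,C$, and the two choices at $e$ contribute $0$
and $3$ to $N$. If $e\in X\cup Y$, they contribute $1$ and $2$. Therefore
\begin{equation}\label{fibre}
\sum_{B\subseteq E}s(N)=\begin{cases}
b_m & \mbox{if $(X,Y)$ is a cover,}\\
0 & \mbox{otherwise,}\end{cases}
\end{equation}
because in the second case changing the choice at a fixed edge outside
$X\cup Y$ pairs off terms of opposite sign.

There are $4^m$ pairs $(X,Y)$, of which $3^m$ are covers. Since
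$C\sd A=X\sd Y$, the event $\Delta$ selects the $4^{n(G)}$ eulerian pairs,
of which $F(G;4)$ are covers. Averaging~\eqref{fibre} gives
$$\Bias(\Sigma)=\frac{b_m}{2^m}\cdot\frac{3^m}{4^m},\qquad
\Bias(\Sigma\,|\,\Delta)=\frac{b_m}{2^m}\cdot\frac{F(G;4)}{4^{n(G)}}.$$
By Lemma~\ref{nonzero} we may divide the second equation by the first.
\end{pf}

The ratio in Theorem~\ref{four} is thus the probability that a random
$\mathbb{Z}_2\times\mathbb{Z}_2$-flow is nowhere-zero, divided by the
probability that a random map $E\rightarrow\mathbb{Z}_2\times\mathbb{Z}_2$
is nowhere-zero. The graph plays no part in~\eqref{fibre}. If $(X,Y)$ is
conditioned to lie in any non-empty family of pairs, such as the pairs of
cutsets of $G$ or the pairs of cycles of a binary matroid, then the bias is
multiplied by $(4/3)^m$ times the proportion of covers in that family.

\begin{rem}
By Theorem~\ref{four}, $G$ has a nowhere-zero $4$-flow if and only if
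$\mathbb{P}(\Sigma\,|\,\Delta)\neq\frac12$. The word ``correlation'' in the
informal statement of the result in~\cite{G08} has to be read in this sense.
The events $\Sigma$ and $\Delta$ are independent exactly when
$4^{r(G)}F(G;4)=3^m$, which happens if and only if every edge is a loop.
\end{rem}

\section{Other evaluations of the Tutte polynomial}\label{tutte}

\subsection{Weight enumerators}

Recall that
$$T(G;x,y)=\sum_{D\subseteq E}(x-1)^{r(G)-r(D)}(y-1)^{|D|-r(D)}.$$
To express our sums in terms of $T$ we use a case of Greene's
theorem~\cite{Gr76}: for $d\geq 1$ and $t\neq 1$,
\begin{equation}\label{greene}
\sum_{\text{eulerian }X_1,\ldots,X_d}t^{m-|X_1\cup\cdots\cup X_d|}
=(t-1)^{n(G)}T\left(G;t,\frac{t-1+2^d}{t-1}\right).
\end{equation}
Indeed, on substituting $t^{m-|U|}=\sum_{U\subseteq D\subseteq E}(t-1)^{m-|D|}$
on the left, both sides become
$\sum_{D\subseteq E}(t-1)^{m-|D|}2^{d(|D|-r(D))}$. Here and below $0^0=1$.

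\subsection{Evaluations from a recurrence}

We treat three statistics $N$ together. In cases (i) and (ii) two sets $A,B$
are chosen and there is one {\em difference}, $X=A\sd B$. In case (iii)
three sets are chosen and the differences are $X=A\sd B$ and $Y=B\sd C$. Let
$U$ be the union of the differences and $\Delta$ the event that each
difference is eulerian. Once the differences are fixed, the two choices at
an edge contribute to $N$ as follows.
$$\begin{array}{c|c|c|c}
\text{case} & N & \text{edge outside }U & \text{edge in }U\\
\hline
\text{(i)} & |A|-|B| & 0,\ 0 & 1,\ -1\\
\text{(ii)} & |A|+|B| & 0,\ 2 & 1,\ 1\\
\text{(iii)} & |A|+|B|+|C| & 0,\ 3 & 1,\ 2
\end{array}$$

Let $-1<c<1$. In place of $s$ we take any function
$h:\mathbb{Z}\rightarrow\mathbb{C}$ that satisfies, for all $\ell$,
\begin{align}
h(\ell)+h(\ell+2)&=2c\,h(\ell+1) && \text{in cases (i) and (ii),}\label{rec2}\\
h(\ell)+h(\ell+3)&=(2c-1)[h(\ell+1)+h(\ell+2)] && \text{in case (iii).}\label{rec3}
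\end{align}
In the three cases respectively, let $K$ denote
$$2^mh(0),\qquad 2^mh(m),\qquad \sum_{w\in\{1,2\}^m}h(w_1+\cdots+w_m).$$

\begin{lem}\label{replace}
With the differences fixed, $\sum_{B\subseteq E}h(N)$ is equal to
$$Kc^{|U|},\qquad Kc^{m-|U|},\qquad K(2c-1)^{m-|U|}$$
in cases {\rm (i)}, {\rm (ii)} and {\rm (iii)} respectively.
\end{lem}
\begin{pf}
The sum is $\sum h(w_1+\cdots+w_m)$, where $w_j$ runs through the list of
two contributions of the $j$th edge. Sum over one $w_j$ with the others
fixed. By~\eqref{rec2}, the list $(1,-1)$ gives $c$ times what the list
$(0,0)$ gives, and $(0,2)$ gives $c$ times what $(1,1)$ gives.
By~\eqref{rec3}, the list $(0,3)$ gives $2c-1$ times what $(1,2)$ gives.
Make this replacement at each edge of $U$ in case (i), and at each edge
outside $U$ in cases (ii) and (iii). The sum that remains is $K$.
\end{pf}

\begin{thm}\label{general}
If $K=0$ then $\mathbb{E}(h(N))=\mathbb{E}(h(N)\,|\,\Delta)=0$. Otherwise
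$\mathbb{E}(h(N))\neq 0$ and
$$\frac{\mathbb{E}(h(N)\,|\,\Delta)}{\mathbb{E}(h(N))}
=\frac{2^{r(G)}}{(1+c)^{m}}\cdot\begin{cases}
c^{r(G)}(1-c)^{n(G)}\,T\big(G;\frac1c,\frac{1+c}{1-c}\big) & \text{in case {\rm (i)},}\\[3pt]
(c-1)^{n(G)}\,T\big(G;c,\frac{c+1}{c-1}\big) & \text{in case {\rm (ii)},}\\[3pt]
(c-1)^{n(G)}\,T\big(G;2c-1,\frac{c+1}{c-1}\big) & \text{in case {\rm (iii)}.}
\end{cases}$$
In case {\rm (i)} with $c=0$ the right-hand side is to be read as $2^{r(G)}$.
\end{thm}
\begin{pf}
Without conditioning, edges lie in $U$ independently, with probability
$\frac12$ in cases (i) and (ii) and $\frac34$ in case (iii). In each case
Lemma~\ref{replace} gives
$$\mathbb{E}(h(N))=2^{-m}K\left(\frac{1+c}{2}\right)^m.$$
By the same lemma, $\mathbb{E}(h(N)\,|\,\Delta)$ is $2^{-m}K$ times
$$2^{-n(G)}\sum_{X}c^{|X|},\qquad 2^{-n(G)}\sum_{X}c^{m-|X|},\qquad
4^{-n(G)}\sum_{X,Y}(2c-1)^{m-|X\cup Y|}$$
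respectively, the sums being over eulerian subgraphs. Now
apply~\eqref{greene} with $(d,t)=(1,1/c)$, $(1,c)$ and $(2,2c-1)$. When
$c=0$ the first of the three sums is $1$.
\end{pf}

\begin{cor}\label{sets} {\rm (Goodall \cite[Theorem 2.11]{G08})}
Let $q\in\{3,4,6\}$ and $S,S'\subseteq\mathbb{Z}_q$, and let $h=1_S-1_{S'}$
be the difference of their indicator functions, regarded as a periodic
function on $\mathbb{Z}$. Suppose that $h(\ell)$ is a linear combination of
$e^{2\pi i\ell/q}$ and $e^{-2\pi i\ell/q}$, a term in $(-1)^\ell$ being also
allowed in case {\rm (iii)}. Let $\Sigma$ and $\Sigma'$ be the events that
$N$ modulo $q$ lies in $S$ and in $S'$. If
$\Bias(\Sigma)\neq\Bias(\Sigma')$, then
\begin{equation}\label{ratio}
\frac{\Bias(\Sigma\,|\,\Delta)-\Bias(\Sigma'\,|\,\Delta)}
{\Bias(\Sigma)-\Bias(\Sigma')}
\end{equation}
is given by the formula of Theorem~\ref{general} with $c=\cos\frac{2\pi}{q}$.
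\end{cor}
\begin{pf}
The numerator of~\eqref{ratio} is $2\mathbb{E}(h(N)\,|\,\Delta)$ and the
denominator is $2\mathbb{E}(h(N))$. The functions $e^{\pm2\pi i\ell/q}$
satisfy~\eqref{rec2}, and hence also~\eqref{rec3}, which is the sum of two
consecutive instances of~\eqref{rec2}. For $(-1)^\ell$ both sides
of~\eqref{rec3} vanish.
\end{pf}

The hypothesis on $h$ is phrased in~\cite{G08} in terms of the support of
its Fourier transform. In case (i) the arXiv version of that theorem has
$(c-1)^{n(G)}$ where we have $(1-c)^{n(G)}$. This is a misprint, as is seen
from a single loop, for which the ratio must be $1$.

\subsection{Evaluations for $q=3$ and $q=4$}

Table~\ref{values} lists the ratios of \cite[Theorems 2.14--2.19]{G08}. In
each row $h=1_S-1_{S'}$ satisfies~\eqref{rec2}, and so also~\eqref{rec3}:
for $q=3$ any three consecutive values of $h$ sum to zero ($c=-\frac12$),
and for $q=4$ we have $h(\ell+2)=-h(\ell)$ ($c=0$).

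\begin{table}[ht]
\caption{{\bf \small Special cases of Theorem~\ref{general}}}\label{values}
\renewcommand{\arraystretch}{1.25}
$$\begin{array}{c|c|c|c|l}
q & \text{case} & S & S' & \text{ratio \eqref{ratio}}\\
\hline
3 & \text{(i)} & \{0\} & \{1\} & (-2)^{r(G)}3^{n(G)}T(G;-2,\frac13)\\
3 & \text{(ii)} & \{m\} & \{m+1\} & 4^{r(G)}(-3)^{n(G)}T(G;-\frac12,-\frac13)\\
3 & \text{(iii)} & \{0\} & \{1\} & 4^{r(G)}(-3)^{n(G)}T(G;-2,-\frac13)\\
4 & \text{(i)} & \{0,1\} & \{2,3\} & 2^{r(G)}\\
4 & \text{(ii)} & \{0,1\} & \{2,3\} & 2^{r(G)}(-1)^{n(G)}T(G;0,-1)=2^{r(G)}F(G;2)\\
4 & \text{(iii)} & \{0,1\} & \{2,3\} & 2^{r(G)}(-1)^{n(G)}T(G;-1,-1)
\end{array}$$
\end{table}

It remains to decide when $K=0$. In cases (i) and (ii) of the table,
$K=\pm2^m$. In case (iii) with $q=3$, the relation
$h(\ell+1)+h(\ell+2)=-h(\ell)$ gives $K=(-1)^mh(0)\neq 0$. In case (iii)
with $q=4$, the relation $h(\ell+2)+2h(\ell+3)+h(\ell+4)=2h(\ell+3)$ gives
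$$K=\begin{cases}2^jh(3j) & \text{if }m=2j,\\
2^j[h(3j+1)+h(3j+2)] & \text{if }m=2j+1,\end{cases}$$
which vanishes exactly when $m\equiv 1\pmod 4$. For such $m$ the last row of
the table is replaced by $\Bias(\Sigma)=\Bias(\Sigma\,|\,\Delta)=0$.

Finally, for $q=3$, adding $1$ to both $S$ and $S'$ makes $K=0$ in all three
cases. Given $\Delta$, the two residues outside the listed set $S$ are
therefore equally likely, which is the remaining assertion of
\cite[Theorems 2.14--2.16]{G08}.

\end{document}
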